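# A short proof of the classification of prime ideals in the Burnside Tambara functor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calle, Chan, Mehrle, Quigley, Spitz and Van Niel determined the prime ideals of the Burnside Tambara functor of any finite group, and all containments between them. We give a short, elementary proof of their theorem. The new step uses a difference of two norms to show that containment in one of the standard primes can be tested by one mark at one level. The classification then reduces to the fact that an ideal of a Noetherian ring contains a product of primes containing it. No ghost Tambara functor, lying-over theorem or idempotents are needed.

## 1. Introduction

Fix a finite group $G$. The letters $D,H,J,K,L$ denote subgroups of $G$, and $e$ is the trivial subgroup. We write $J^g=g^{-1}Jg$ and ${}^gJ=gJg^{-1}$. We write $J\preccurlyeq H$ if some $G$-conjugate of $J$ lies in $H$.

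The letters $p,q$ denote prime numbers or $0$, and congruence modulo $0$ is equality. For a prime $p$, let $O^p(H)$ be the subgroup generated by the elements of $H$ of order prime to $p$. It is the smallest normal subgroup of $H$ whose quotient is a $p$-group. Put $O^0(H)=H$.

Let $A(L)$ be the Burnside ring of $L$. For $J\le L$, the *mark* $\varphi_J\colon A(L)\to\mathbb Z$ is the ring homomorphism sending a finite $L$-set $X$ to $|X^J|$. The rings $A(L)$ are the levels of the Burnside Tambara functor $\underline A_G$. Define

$$
\mathfrak q^L_{J,p}=\{x\in A(L):\varphi_J(x)\in p\mathbb Z\},
\qquad
\mathfrak p_{H,p}(L)=\bigcap_{J\le L,\ J\preccurlyeq H}\mathfrak q^L_{J,p}.
$$

Each $\mathfrak q^L_{J,p}$ is a prime ideal of the ring $A(L)$. For a Tambara ideal $I$, let $V(I)$ be the set of prime Tambara ideals containing $I$. These are the closed sets of the Nakaoka spectrum $\operatorname{Spec}(\underline A_G)$.

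**Theorem** (Calle–Chan–Mehrle–Quigley–Spitz–Van Niel [1]). *Let $G$ be any finite group.*

(a) *The prime ideals of $\underline A_G$ are exactly the $\mathfrak p_{H,p}$, where $H\le G$ and $p$ is a prime or $0$.*

(b) *The closed subsets of $\operatorname{Spec}(\underline A_G)$ are exactly the finite unions of sets $V(\mathfrak p_{H,p})$.*

(c) *We have $\mathfrak p_{K,q}\subseteq\mathfrak p_{H,p}$ if and only if $q\in\{0,p\}$ and $O^p(H)\preccurlyeq K$.*

Part (c) combines the four containment rules of [1]. To compare them, note that $O^p(H)\preccurlyeq K$ is equivalent to $O^p(H)\preccurlyeq O^p(K)$, by the description of $O^p$ by generators.

### Previous work

Dress [5] determined the prime ideals of the ring $A(L)$. Nakaoka [7] introduced prime ideals of Tambara functors, and computed $\operatorname{Spec}(\underline A_G)$ for cyclic $p$-groups [8]. Calle and Ginnett [2] defined the ideals $\mathfrak p_{H,p}$ using marks and proved that they are prime for every $G$. They also studied the containments for abelian $G$, and proved that there are no other primes for cyclic $G$.

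The general theorem was proved in [1], in four stages.

1. The ghost rings of the subgroups of $G$ are assembled into a second Tambara functor. Its axioms, including Tambara reciprocity, are verified.
2. The prime ideals of this ghost functor are classified, through a sequence of lemmas on their coordinates and on families of subgroups.
3. The classification is transported to $\underline A_G$ by the lying-over theorem for levelwise integral maps of Tambara functors from [3].
4. The containments are found using the idempotents of the $p$-local Burnside ring and the finiteness of the cokernel of the ghost map.

The general theory of Nakaoka spectra has since been developed in [4, 6, 10]. To our knowledge, the proof in [1] remains the only proof of the theorem for arbitrary $G$.

### What is new

The contribution of this paper is the proof. Its new ingredient is Lemma 2: for every Tambara ideal $I$ and any one subgroup $L\ge H$,

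$$
I\subseteq\mathfrak p_{H,p}\iff I(L)\subseteq \mathfrak q^L_{H,p}.
$$

This lemma and a one-paragraph Noetherian argument replace stages 1–3. Stage 4 is replaced by Dress's elementary normalizer argument, which we give in full.

The proof stays inside $\underline A_G$ and quotes no result of [1]–[4]. It takes as given that $\underline A_G$ is a Tambara functor [9], which is needed to state the theorem. The three standard facts it uses are stated in Section 2 and proved in the appendix.

## 2. Definitions and standard facts

For $K\le L$ and $g\in G$, the structure maps of $\underline A_G$ are

$$
\operatorname{res}^L_K\colon A(L)\to A(K),\qquad
c_g\colon A(K)\to A({}^gK),\qquad
\operatorname{tr}_K^L,\ \operatorname{nm}_K^L\colon A(K)\to A(L).
$$

Restriction and conjugation are ring homomorphisms. The transfer is additive and sends a $K$-set $X$ to $L\times_KX$. The norm is multiplicative and sends $X$ to $\operatorname{Map}_K(L,X)$.

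A *Tambara ideal* $I$ is a collection of ring ideals $I(L)\subseteq A(L)$ that is closed under these four kinds of maps. We write $x\in I$ when the level of $x$ need not be named. A *translate* of $x\in A(K)$ is an element

$$
\operatorname{nm}_{{}^gJ}^L\,c_g\operatorname{res}^K_J(x)\in A(L),
\qquad\text{where } J\le K \text{ and } {}^gJ\le L.
$$

A Tambara ideal contains all translates of its elements.

As in [1], a Tambara ideal $P\ne\underline A_G$ is *prime* if any two elements $x,y\notin P$, at any levels, have translates $x',y'$ at a common level with $x'y'\notin P$. This is equivalent to Nakaoka's original definition [7, Corollary 4.5].

**Fact A (mark formulas).** For $x\in A(K)$, and $J$ a subgroup of the target level in each case,

$$
\varphi_J(\operatorname{res}x)=\varphi_J(x),\qquad
\varphi_J(c_gx)=\varphi_{J^g}(x),
$$

$$
\varphi_J(\operatorname{tr}_K^Lx)=\sum_{gK\in(L/K)^J}\varphi_{J^g}(x),\qquad
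\varphi_J(\operatorname{nm}_K^Lx)=\prod_{JgK\in J\backslash L/K}\varphi_{J^g\cap K}(x).
$$

In particular, $\varphi_L(\operatorname{nm}_K^Lx)=\varphi_K(x)$.

**Fact B (norms respect congruences).** If $I$ is a Tambara ideal and $x-y\in I(K)$, then $\operatorname{nm}_K^L(x)-\operatorname{nm}_K^L(y)\in I(L)$.

This says that norms are well defined on the quotient by $I$ [7, Proposition 2.6].

**Fact C (ideals of the Burnside ring).** Every ideal $\mathfrak a$ of the ring $A(L)$ contains a finite product of ideals of the form $\mathfrak q^L_{H,p}$, each of which contains $\mathfrak a$. Repeated factors are allowed, and the empty product is $A(L)$.

## 3. The prime ideals

The primality assertion in the first lemma is due to Calle and Ginnett [2, Theorem 3.8].

**Lemma 1.** *The collection $\mathfrak p_{H,p}$ is a prime Tambara ideal. Every $x\notin\mathfrak p_{H,p}$ has a translate $x'\in A(H)$ with $\varphi_H(x')\notin p\mathbb Z$.*

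*Proof.* By Fact A, the $J$-mark of a restriction, conjugate, transfer or norm of $x$ is a sum, or a nonempty product, of marks of $x$ at subgroups subconjugate to $J$. Hence $\mathfrak p_{H,p}$ is a Tambara ideal. It is proper because $\mathfrak p_{H,p}(e)=p\mathbb Z$.

Let $x\in A(K)\setminus\mathfrak p_{H,p}(K)$. Choose $J\le K$ and $g\in G$ with ${}^gJ\le H$ and $\varphi_J(x)\notin p\mathbb Z$. The translate $x'=\operatorname{nm}_{{}^gJ}^H\,c_g\operatorname{res}^K_J(x)$ satisfies $\varphi_H(x')=\varphi_J(x)\notin p\mathbb Z$.

Finally, given $x,y\notin\mathfrak p_{H,p}$, choose such translates $x',y'\in A(H)$. Then $\varphi_H(x'y')\notin p\mathbb Z$, so $x'y'\notin\mathfrak p_{H,p}$. ∎

The next lemma moves a mark that is nonzero modulo $p$ from level $H$ up to level $L$. The transfer does not do this in general, because it multiplies the $H$-mark by $|N_L(H):H|$. Nor does the norm, because it brings in marks at the subgroups $H^g\cap H$, which may vanish. A difference of two norms avoids both problems.

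**Lemma 2 (one mark suffices).** *Let $I$ be a Tambara ideal and let $H\le L$. Then $I\subseteq\mathfrak p_{H,p}$ if and only if $I(L)\subseteq\mathfrak q^L_{H,p}$.*

*Proof.* The forward implication holds because $\mathfrak p_{H,p}(L)\subseteq\mathfrak q^L_{H,p}$.

Suppose $I\not\subseteq\mathfrak p_{H,p}$. By Lemma 1 there is $x\in I(H)$ such that the integer $m=\varphi_H(x)$ is not in $p\mathbb Z$. Regard $m$ as an element of the ring $A(H)$. By Fact B,

$$
z=\operatorname{nm}_H^L(m)-\operatorname{nm}_H^L(m-x)\in I(L).
$$

By Fact A, the $H$-mark of the first term is $m^{|H\backslash L/H|}$. The $H$-mark of the second term is $0$, since the identity double coset contributes the factor $\varphi_H(m-x)=0$. Thus $\varphi_H(z)=m^{|H\backslash L/H|}\notin p\mathbb Z$, and $I(L)\not\subseteq\mathfrak q^L_{H,p}$. ∎

We also need the usual behaviour of primes with respect to products. This is formal; compare [7] and [4, Section 3].

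**Lemma 3.** *Let $P$ be a prime Tambara ideal. Let $I_1,\dots,I_n$, with $n\ge1$, be Tambara ideals such that $I_1(L)\cdots I_n(L)\subseteq P(L)$ for every $L$. Then $I_i\subseteq P$ for some $i$.*

*Proof.* We use induction on $n$, the case $n=1$ being trivial. Let $n>1$. We may assume there is $y\in I_n$ with $y\notin P$.

Take any $K$ and any product $x=x_1\cdots x_{n-1}$ with $x_i\in I_i(K)$. Restrictions, conjugations and norms are multiplicative, so every translate $x'\in A(L)$ of $x$ lies in $I_1(L)\cdots I_{n-1}(L)$. Hence $x'y'\in P(L)$ for every translate $y'\in A(L)$ of $y$. Since $P$ is prime, $x\in P(K)$.

Thus $I_1(K)\cdots I_{n-1}(K)\subseteq P(K)$ for every $K$, and the induction hypothesis applies. ∎

**Proof of parts (a) and (b).** Let $I\neq\underline A_G$ be a Tambara ideal. Apply Fact C to $I(L)$ for each $L\le G$. List all the resulting factors, with multiplicity, as $\mathfrak q^{L_i}_{H_i,p_i}$ for $1\le i\le n$. Here $n\ge1$ because $I$ is proper. Put $\mathfrak p_i=\mathfrak p_{H_i,p_i}$.

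Since $I(L_i)\subseteq\mathfrak q^{L_i}_{H_i,p_i}$, Lemma 2 gives $I\subseteq\mathfrak p_i$ for every $i$. On the other hand, for every $L$,

$$
\mathfrak p_1(L)\cdots\mathfrak p_n(L)\ \subseteq\prod_{i:\,L_i=L}\mathfrak q^{L}_{H_i,p_i}\ \subseteq\ I(L).
$$

By Lemma 3, every prime containing $I$ contains some $\mathfrak p_i$. Therefore

$$
V(I)=V(\mathfrak p_1)\cup\dots\cup V(\mathfrak p_n).
$$

As $V(\underline A_G)$ is the empty union, this proves (b).

If $I$ is itself prime, then $I\subseteq\mathfrak p_i\subseteq I$ for some $i$, so $I=\mathfrak p_i$. Together with Lemma 1, this proves (a). ∎

## 4. The containments

Suppose $p$ is prime and $J\trianglelefteq J'\le L$, with $J'/J$ a $p$-group. For a finite $L$-set $X$, the group $J'/J$ acts on $X^J$ with fixed set $X^{J'}$. Hence

$$
\varphi_J\equiv\varphi_{J'}\pmod p\quad\text{on }A(L).\tag{1}
$$

In particular $\varphi_J\equiv\varphi_{O^p(J)}\pmod p$ for every $J\le L$. This last congruence also holds trivially for $p=0$.

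**Proof of part (c).** Suppose $q\in\{0,p\}$ and $O^p(H)\preccurlyeq K$. Let $x\in\mathfrak p_{K,q}(L)$, and let $J\le L$ with $J\preccurlyeq H$. Then $O^p(J)\preccurlyeq O^p(H)\preccurlyeq K$, so

$$
\varphi_J(x)\equiv\varphi_{O^p(J)}(x)\equiv0\pmod p.
$$

Thus $x\in\mathfrak p_{H,p}(L)$.

Conversely, suppose $\mathfrak p_{K,q}\subseteq\mathfrak p_{H,p}$. At level $e$ this says $q\mathbb Z\subseteq p\mathbb Z$, so $q\in\{0,p\}$. Put $D=O^p(H)$, and assume for contradiction that $D\not\preccurlyeq K$. Then, in the ring $A(D)$,

$$
\bigcap_{J<D}\ker\varphi_J\ \subseteq\ \mathfrak p_{K,q}(D)\ \subseteq\ \mathfrak p_{H,p}(D)\ \subseteq\ \mathfrak q^D_{D,p}.
$$

The last ideal is prime, so it contains $\ker\varphi_J$ for some proper subgroup $J<D$. Since $x-\varphi_J(x)\in\ker\varphi_J$ for every $x\in A(D)$, we obtain

$$
\varphi_J\equiv\varphi_D\pmod p\quad\text{on }A(D).\tag{2}
$$

Choose $J$ maximal among the proper subgroups of $D$ satisfying (2). Evaluating (2) on the $D$-set $D/J$ gives $|N_D(J):J|\equiv0\pmod p$. So $p\neq0$, and Cauchy's theorem gives a subgroup $J'\le D$ in which $J$ is normal of index $p$.

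By (1), the subgroup $J'$ also satisfies (2), so $J'=D$ by maximality. Thus $D$ has a quotient of order $p$. This is impossible, because $D$ is generated by elements of order prime to $p$. ∎

This completes the proof of the theorem.

**Remark.** Lemma 2 also explains the continuous bijection $\operatorname{Spec}A(G)\to\operatorname{Spec}(\underline A_G)$ found in [1], given by $\mathfrak q^G_{H,p}\mapsto\mathfrak p_{H,p}$. Taking $L=G$ shows that this map sends a ring prime $\mathfrak q$ to the largest Tambara ideal whose top level lies in $\mathfrak q$. It is therefore well defined. It is continuous because the preimage of $V(I)$ is the Zariski closed set defined by $I(G)$. It is surjective by (a), and injective by (c) and (1).

## Appendix. Proofs of the standard facts

Nothing in this appendix is new.

**Proof of Facts A and B.** The first three mark formulas are additive in $x$. For an actual $K$-set they follow by counting fixed points.

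For the statements about norms, apply the distributive axiom of a Tambara functor to $G/K\sqcup G/K\to G/K\to G/L$. This gives Tambara's addition formula [9]:

$$
\operatorname{nm}_K^L(u+v)=\operatorname{nm}_K^L(u)+\operatorname{nm}_K^L(v)+\sum_S\operatorname{tr}_{L_S}^L(u_S\,v_S).\tag{3}
$$

Here $S$ runs over representatives of the $L$-orbits of nonempty proper subsets of $L/K$. The group $L_S$ is the stabilizer of $S$, and is a proper subgroup of $L$. The element $u_S$ is a product of translates of $u$, one for each $L_S$-orbit in $S$. The element $v_S$ is a product of translates of $v$, one for each $L_S$-orbit in the complement of $S$. Both products are nonempty.

If $v\in I(K)$, then every term on the right of (3) except the first lies in $I(L)$. This proves Fact B.

The mark $\varphi_L$ vanishes on transfers from proper subgroups, so (3) also shows that $\varphi_L\circ\operatorname{nm}_K^L$ is additive. This map agrees with $\varphi_K$ on actual $K$-sets, since $\operatorname{Map}_K(L,X)^L\cong X^K$. Hence $\varphi_L\circ\operatorname{nm}_K^L=\varphi_K$ on all of $A(K)$. Applying $\varphi_J$ to the double coset axiom

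$$
\operatorname{res}^L_J\operatorname{nm}_K^L(x)=\prod_{JgK\in J\backslash L/K}\operatorname{nm}^J_{J\cap{}^gK}\,c_g\operatorname{res}^K_{J^g\cap K}(x)
$$

now gives the fourth mark formula. ∎

**Proof of Fact C.** The ring $A(L)$ is finitely generated as an abelian group, so it is Noetherian. In a Noetherian ring, every ideal contains a finite product of primes containing it. Indeed, a maximal counterexample $\mathfrak a$ would be proper and not prime, so there would be $x,y\notin\mathfrak a$ with $xy\in\mathfrak a$. The larger ideals $\mathfrak a+(x)$ and $\mathfrak a+(y)$ each contain such a product, and their product lies in $\mathfrak a$. This is a contradiction.

It remains to recall Dress's observation [5] that every prime of $A(L)$ is some $\mathfrak q^L_{H,p}$. A nonzero $x\in A(L)$ has a nonzero mark at any subgroup $H$ that is maximal among those for which $L/H$ occurs in $x$. So the product of the ideals $\ker\varphi_H$, over all $H\le L$, is zero. Every prime therefore contains some $\ker\varphi_H$. Since $\varphi_H$ maps onto $\mathbb Z$, that prime equals $\varphi_H^{-1}(p\mathbb Z)=\mathfrak q^L_{H,p}$ for some $p$. ∎

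## References

[1] M. E. Calle, D. Chan, D. Mehrle, J. D. Quigley, B. Spitz and D. Van Niel, *The spectrum of the Burnside Tambara functor*, arXiv:2506.10727.

[2] M. Calle and S. Ginnett, *The spectrum of the Burnside Tambara functor of a cyclic group*, J. Pure Appl. Algebra 227 (2023); arXiv:2011.04729.

[3] D. Chan, D. Mehrle, J. D. Quigley, B. Spitz and D. Van Niel, *On the Tambara affine line*, arXiv preprint, 2024.

[4] D. Chan and B. Spitz, *Radicals and nilpotents in equivariant algebra*, arXiv:2601.23247.

[5] A. Dress, *A characterisation of solvable groups*, Math. Z. 110 (1969), 213–217.

[6] D. Heard, *A point-free approach to the Nakaoka spectrum of a Tambara functor*, arXiv:2604.19313.

[7] H. Nakaoka, *Ideals of Tambara functors*, Adv. Math. 230 (2012), 2295–2331; arXiv:1101.5982.

[8] H. Nakaoka, *The spectrum of the Burnside Tambara functor on a finite cyclic $p$-group*, J. Algebra 398 (2014), 21–54; arXiv:1301.1453.

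[9] D. Tambara, *On multiplicative transfer*, Comm. Algebra 21 (1993), 1393–1420.

[10] N. Wisdom, *The subgroup stratification of Nakaoka spectra*, arXiv:2508.09360.
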